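\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}

\title{Axisymmetry of positively curved non-Euclidean plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the F\"oppl--von K\'arm\'an energy of a free elastic disc whose prestrain has constant positive curvature. For every thickness and every Poisson ratio in $(-1,\frac12]$, we prove that the minimizer among all finite energy displacements is axisymmetric and unique up to rigid motions and reflection. This symmetry is seen in experiments on swelling gels and is usually imposed as an ansatz. We also give a symmetry criterion for variable curvature in the Monge--Amp\`ere limit, and exhibit a smooth, positive, radial curvature for which thin plates break the symmetry.
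\end{abstract}
\maketitle

\section{Introduction and main results}

A thin disc that has grown, swollen or been heated unevenly carries an incompatible prestrain, which it can relieve by buckling. In F\"oppl--von K\'arm\'an theory \cite{LMP}, its in-plane displacement $u:B\to\R^2$ and deflection $v:B\to\R$ minimize
\begin{equation}\label{eq:energy}
E_h(u,v)=\int_B \cQ\Big(e(u)+\tfrac12\nabla v\otimes\nabla v-\eps_K\Big)+h^2\cQ(D^2v)\dif x .
\end{equation}
Here $B\subset\R^2$ is the unit disc, $e(u)$ is the symmetric gradient, $h>0$ is proportional to the thickness, and
\[
\cQ(F)=(1-\nu)|F|^2+\nu(\tr F)^2=|F|^2+2\nu\det F
\]
with Poisson ratio $-1<\nu\le\frac12$. No boundary conditions are imposed. The prestrain $\eps_K$ matters only through its curvature $K=-\curl\curl\eps_K$, which we take to be smooth, positive and radial on $\overline B$. With $r=|x|$ we may therefore fix
\[
\eps_K=\tfrac12\nabla v_K\otimes\nabla v_K,\qquad v_K'(r)=r\sqrt{\overline K(r)},\qquad \overline K(r)=\frac2{r^2}\int_0^rK(\rho)\rho\dif\rho ,
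\]
so that $v_K$ is the radial convex solution of $\det D^2v=K$.

In the experiments of Klein, Efrati and Sharon \cite{KES}, discs of positive curvature buckle into surfaces of revolution, while discs of negative curvature do not. The basic example is the spherical one, where after scaling $K\equiv1$. The ansatz
\begin{equation}\label{eq:ansatz}
u_0=U(r)\,e_r,\qquad \nabla v_0=P(r)\,x
\end{equation}
then leads to a system for $P$ and the radial stress $h^2T$,
\begin{equation}\label{eq:ODE}
P''+\frac3rP'=TP,\qquad T''+\frac3rT'=\kappa(1-P^2),\qquad \kappa=\frac{1-\nu^2}{2h^2},
\end{equation}
with boundary conditions
\begin{equation}\label{eq:BC}
P'(0)=T'(0)=0,\qquad T(1)=0,\qquad P'(1)+(1+\nu)P(1)=0 .
\end{equation}
The flat solution $P=0$ is stable within the ansatz up to
\begin{equation}\label{eq:kc}
\kappa_c=\min_{P\ne0}\frac{\int_0^1(P')^2r^3\dif r+(1+\nu)P(1)^2}{\frac18\int_0^1(1-r^2)P^2r^3\dif r}.
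\end{equation}
The buckling transition of such plates and the boundary layer at their free edge were studied numerically and asymptotically in \cite{ESK}. For heated plates of lenticular cross-section, explicit solutions go back to Mansfield \cite{Mansfield}. To our knowledge, it has not been proved that the axisymmetric buckled state minimizes \eqref{eq:energy}. Our main result shows that it does, at every thickness.

\begin{theorem}\label{thm:main}
Let $K\equiv1$, $-1<\nu\le\frac12$ and $h>0$. Up to the rigid motions \eqref{eq:rigid} and the reflection $v\mapsto-v$, the energy $E_h$ has exactly one minimizer in $H^1(B;\R^2)\times H^2(B)$, and this minimizer has the form \eqref{eq:ansatz}. If $\kappa\le\kappa_c$, then $P=0$. If $\kappa>\kappa_c$, then $(P,T)$ is the unique solution of \eqref{eq:ODE}--\eqref{eq:BC} with $P>0$.
\end{theorem}

The proof writes the energy excess over the axisymmetric state as a square plus a quadratic form in the deflection. We expand this form in Fourier modes and factorize it by means of the positive profile $P$. Fourier expansion combined with a Hardy-type factorization is a known technique for vortices and point defects \cite{Mironescu,INSZ}; in \cite{LM} it is used for skyrmions together with an exact quadratic formula for the energy excess. For plates, the factorization treats all modes at once, and its only coefficient is the ratio $y$ of the meridional to the azimuthal curvature. The form is a sum of squares where $|y|\le1$. Since the edge layer is oscillatory, one cannot expect this bound to hold everywhere. We show that the form tolerates an overshoot of a definite size, and that the actual overshoot is smaller for every $h$.

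Symmetry of the data does not by itself imply symmetry of minimizers in plate theory. For example, the radial buckled state of a compressed circular plate \cite{FS} loses stability at large loads \cite{Yanowitch}, and indented cones break symmetry \cite{COT}. For a free sheet with a conical prestrain, the radial problem is analyzed in \cite{MO}, and convergence of minimizers to a circular cone as $h\to0$ is proved in \cite{Olbermann}.

The closest earlier result concerns the limit $h\to0$ of \eqref{eq:energy}, which is the problem
\begin{equation}\label{eq:MA}
\text{minimize}\quad\int_B|D^2v|^2\dif x\quad\text{among $v\in H^2(B)$ with }\det D^2v=K .
\end{equation}
Lewicka, Ochoa and Pakzad \cite{LOP} proved that its minimizer is radial if $K$ is non-increasing. In that case $K\le\overline K$. Our factorization does not require monotonicity.

\begin{theorem}\label{thm:MA}
Suppose that $K\le\overline K$ on $[0,1]$, or that $\frac12\overline K\le K\le\frac32\overline K$ on $[0,1]$. Then, up to affine functions, $\pm v_K$ are the only minimizers of \eqref{eq:MA}.
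\end{theorem}

Some restriction on $K$ is necessary, both in the limit problem and at positive thickness.

\begin{theorem}\label{thm:breaking}
Let $K=\delta+|x|^{10}$ with $\delta>0$ sufficiently small. Then $v_K$ is not a local minimizer of \eqref{eq:MA}. For all sufficiently small $h$, no minimizer of $E_h$ is axisymmetric, even after a rigid motion.
\end{theorem}

We do not know whether Theorem \ref{thm:main} extends to every non-increasing $K$.

Section \ref{sec:prel} introduces the axisymmetric states and the associated quadratic form, whose non-negativity is proved in Section \ref{sec:form}. Theorems \ref{thm:main} and \ref{thm:MA} follow in Section \ref{sec:min}, and Theorem \ref{thm:breaking} in Section \ref{sec:breaking}. The Appendix contains the estimates for the radial profile.

\section{Preliminaries}\label{sec:prel}

\subsection{Strain and invariances}
We write $\eps(u,v)=e(u)+\frac12\nabla v\otimes\nabla v-\eps_K$. For $v\in H^2(B)$ one has $\curl\curl(\nabla v\otimes\nabla v)=-2\det D^2v$, that is,
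\begin{equation}\label{eq:det}
\int_B\cof D^2\varphi:\nabla v\otimes\nabla v\dif x=-2\int_B\varphi\det D^2v\dif x\quad\text{for all }\varphi\in H^2_0(B).
\end{equation}
In particular
\begin{equation}\label{eq:compat}
\curl\curl\eps(u,v)=K-\det D^2v .
\end{equation}
The strain and the energy are unchanged by $v\mapsto-v$ and by the rigid motions
\begin{equation}\label{eq:rigid}
(u,v)\mapsto\big(u-v\,b-\tfrac12(b\cdot x)\,b+c'x^\perp+b',\ v+b\cdot x+c\big),
\end{equation}
where $b,b'\in\R^2$ and $c,c'\in\R$.

\subsection{Axisymmetric critical points}
Let $K\equiv1$. Solutions of \eqref{eq:ODE}--\eqref{eq:BC} are radial solutions of an elliptic system on the unit ball $B^4\subset\R^4$, and hence smooth functions of $r^2$. Given a solution, set
\[
S=T\,e_r\otimes e_r+(rT)'\,e_\theta\otimes e_\theta,\qquad U=\frac{h^2r}{1-\nu^2}\big((rT)'-\nu T\big),
\]
and define $(u_0,v_0)$ by \eqref{eq:ansatz}. The strain $\eps_0=\eps(u_0,v_0)$ has eigenvalues $U'+\frac12r^2(P^2-1)$ and $U/r$. The second equation in \eqref{eq:ODE} and $T(1)=0$ give
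\begin{equation}\label{eq:stress}
(1-\nu)\eps_0+\nu(\tr\eps_0)I=h^2S,\qquad\operatorname{div}S=0\ \text{ in }B,\qquad Se_r=0\ \text{ on }\partial B .
\end{equation}
If $P>0$, the curvature ratio $y=rv_0''/v_0'=1+rP'/P$ satisfies
\begin{equation}\label{eq:riccati}
ry'=1-y^2+r^2T,\qquad y(0)=1,\qquad y(1)=-\nu .
\end{equation}
We record one consequence:
\begin{equation}\label{eq:lower}
\text{if $T<0$ on $(r_b,1)$, then $y>-1$ on $(r_b,1]$.}
\end{equation}
Indeed, on that interval $y'<0$ wherever $y\le-1$, so $y$ could not return to the value $-\nu$.

We call a smooth function $y$ of $r^2\in[0,1]$ with $y(0)=1$ \emph{admissible} if, for some $r_b\in[0,1]$,
\begin{equation}\label{eq:band}
\tfrac12\le y\le\tfrac32\ \text{ on }[0,r_b],\qquad |y|\le1\ \text{ on }(r_b,1].
\end{equation}
The following result is proved in the Appendix.

\begin{proposition}\label{prop:profile}
For $\kappa>\kappa_c$, problem \eqref{eq:ODE}--\eqref{eq:BC} has exactly one solution with $P>0$ on $[0,1]$. Its curvature ratio is admissible.
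\end{proposition}

\subsection{The stress form}
For any smooth function $y$ of $r^2$ with $y(0)=1$, define
\[
\cH_y(w)=\int_B|D^2w|^2-2\lambda\det D^2w\dif x,\qquad\lambda(r)=y(r)+\int_r^1\big(1-y(\rho)^2\big)\frac{\dif\rho}\rho .
\]
The function $\lambda$ is smooth on $\overline B$, so $\cH_y$ is a bounded quadratic form on $H^2(B)$.

\begin{lemma}\label{lem:airy}
If $y$ and $T$ satisfy \eqref{eq:riccati} and $T(1)=0$, then
\[
\int_B\cQ(D^2w)+S:\nabla w\otimes\nabla w\dif x=\cH_y(w)\quad\text{for all }w\in H^2(B).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:riccati}, $\lambda'=rT$ and $\lambda(1)=-\nu$. Thus $\varphi=\lambda+\nu$ belongs to $H^2_0(B)$ and $\cof D^2\varphi=S$. The claim follows from \eqref{eq:det}.
\end{proof}

\section{Non-negativity of the stress form}\label{sec:form}

Let $v_y$ denote a non-constant radial solution of $rv''=yv'$.

\begin{proposition}\label{prop:form}
If $y$ is admissible, then
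\begin{itemize}
\item[(i)] $\cH_y(w)\ge0$ for all $w\in H^2(B)$;
\item[(ii)] $\cH_y(w)=0$ if and only if $w\in\operatorname{span}\{1,x_1,x_2,v_y\}$.
\end{itemize}
\end{proposition}

\subsection{Fourier expansion}
The form $\cH_y$ is invariant under $O(2)$. It is therefore the sum of its values on the Fourier components $W(r)\cos n\theta$ and $W(r)\sin n\theta$ of $w$. For one such component we use the variable $t=\log r\in(-\infty,0]$, denote $t$-derivatives by dots, and put
\[
\sigma=n^2-1,\qquad z=\frac Wr,\qquad q=W'=z+\dot z,\qquad\zeta=q-n^2z=\dot z-\sigma z .
\]
Let $\pi_0=2\pi$, and $\pi_n=\pi$ for $n\ge1$. The next lemma does not require \eqref{eq:band}.

\begin{lemma}\label{lem:factor}
For a Fourier component $w\in C^\infty(\overline B)$ of order $n$ we have $\cH_y(w)=\pi_n\int_{-\infty}^0I_n\dif t$, where
\begin{equation}\label{eq:In}
I_n=(\dot q-y\zeta)^2+2n^2(1+y)\dot z^2+n^2\sigma(1-y^2)z^2 .
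\end{equation}
\end{lemma}

\begin{proof}
In the polar frame, the entries of $rD^2w$ have amplitudes $\dot q$ and $\zeta$ on the diagonal and $n\dot z$ off the diagonal. Set
\[
\Gamma=q^2-2n^2qz+n^2z^2=\zeta^2-n^2\sigma z^2,\qquad\text{so that}\qquad\dot\Gamma=2(\dot q\zeta-n^2\dot z^2).
\]
Integration in $\theta$ gives
\[
\cH_y(w)=\pi_n\int_{-\infty}^0\dot q^2+\zeta^2+2n^2\dot z^2-\lambda\dot\Gamma\dif t .
\]
Since $W/r^n$ is a smooth function of $r^2$, we have $\Gamma\to0$ as $t\to-\infty$. The function $\lambda-y$ is bounded, vanishes at $t=0$ and has derivative $y^2-1$. Integrating by parts, we may replace $-\lambda\dot\Gamma$ by $-y\dot\Gamma+(y^2-1)\Gamma$. The resulting integrand is $I_n$.
\end{proof}

\subsection{The higher modes}
For admissible $y$, the integrand $I_n$ can be negative only if $n\ge2$ and $y>1$. We compensate by subtracting the derivative of a non-negative quantity. Write
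\[
X=\dot q-y\zeta=\ddot z+(1-y)\dot z+\sigma yz .
\]

\begin{lemma}\label{lem:storage}
Let $n\ge2$, $\gamma=\frac23(n+1)$, $b=n-\frac12$ and $\omega=\dot z+bz$. Then
\begin{equation}\label{eq:storage}
I_n-\frac{\mathrm d}{\mathrm dt}(\gamma\omega^2)=(X-\gamma\omega)^2+c_0z^2+2c_1z\dot z+c_2\dot z^2 ,
\end{equation}
where the quadratic form in $(z,\dot z)$ is non-negative for $y=\frac12$ and positive definite for $\frac12<y\le\frac32$.
\end{lemma}

\begin{proof}
Inserting $\dot\omega=X+(b+y-1)\dot z-\sigma yz$, we obtain \eqref{eq:storage} with
\begin{align*}
c_0&=n^2\sigma(1-y^2)+2\gamma b\sigma y-\gamma^2b^2,\\
c_1&=\gamma\sigma y-\gamma b(\gamma+b+y-1),\\
c_2&=2n^2(1+y)-\gamma^2-2\gamma(b+y-1).
\end{align*}
For fixed $(z,\dot z)$ the form is concave in $y$, so only the endpoints have to be checked. At $y=\frac12$,
\begin{gather*}
36c_0=(n+1)(35n^3-39n^2-12n+8),\\
9c_1=-(n+1)(7n^2-7n+4),\qquad 9c_2=11n^2-8n+8>0,\\
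12(c_0c_2-c_1^2)=n^2(n+1)(n-2)(7n^2-5n+6)\ge0 .
\end{gather*}
At $y=\frac32$, with $k=n-2\ge0$,
\begin{gather*}
36c_0=(n+1)(11n^3+9n^2-60n+32),\\
9c_1=-(n+1)(n^2-n+7),\qquad 9c_2=29n^2-20n-4>0,\\
36(c_0c_2-c_1^2)=(n+1)(35k^5+355k^4+1216k^3+1808k^2+1140k+180).
\end{gather*}
The last expression is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:form}]
It suffices to consider a single Fourier component. Let $t_b=\log r_b\in[-\infty,0]$. Define $J_n$ as the right-hand side of \eqref{eq:storage} if $n\ge2$ and $t<t_b$, and as $I_n$ otherwise. Then $J_n\ge0$ by \eqref{eq:band}. For a smooth component of order $n\ge2$, the quantity $\gamma\omega^2$ vanishes at $-\infty$ and is non-negative at $t_b$. Hence, for all $n$,
\begin{equation}\label{eq:J}
\cH_y(w)\ge\pi_n\int_{-\infty}^0J_n\dif t .
\end{equation}
Convergence in $H^2(B)$ implies convergence of $z$ in $H^2$ of bounded intervals. By density and Fatou's lemma, \eqref{eq:J} holds for all components in $H^2(B)$. This proves (i).

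Suppose that $\cH_y(w)=0$, so that $J_n=0$ almost everywhere. If $n=0$, then $\dot q=yq$ and $w\in\operatorname{span}\{1,v_y\}$. For $n\ge1$ we use that $y\to1$ as $t\to-\infty$. If $n=1$, then $\dot z=0$ near $-\infty$, and the equation $X=0$ gives $\dot z\equiv0$. Thus $w$ is linear.

If $n\ge2$, then $z=0$ near $-\infty$. This follows from Lemma \ref{lem:storage} when $r_b>0$, and from $\dot z=X=0$ when $r_b=0$. The $C^1$ function $z$ solves the linear second order equation $X=\gamma\omega$ for $t<t_b$ and $X=0$ for $t>t_b$. Hence $z\equiv0$. The converse implication in (ii) follows from Lemma \ref{lem:factor}.
\end{proof}

\section{Global minimality}\label{sec:min}

\begin{lemma}\label{lem:excess}
Let $K\equiv1$ and let $(u_0,v_0)$ be associated with a solution of \eqref{eq:ODE}--\eqref{eq:BC}. Then, for all $(u,v)\in H^1(B;\R^2)\times H^2(B)$,
\[
E_h(u,v)-E_h(u_0,v_0)=\int_B\cQ\big(\eps(u,v)-\eps_0\big)\dif x+h^2\cH(v),
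\]
where $\cH(v)=\int_B\cQ(D^2v)+S:\nabla v\otimes\nabla v\dif x$.
\end{lemma}

\begin{proof}
By \eqref{eq:stress} we have $\cQ(\eps)=\cQ(\eps_0)+2h^2S:(\eps-\eps_0)+\cQ(\eps-\eps_0)$ and $\int_BS:e(u-u_0)\dif x=0$. This gives the identity with $\cH(v)-\cH(v_0)$ in place of $\cH(v)$. Testing the first equation in \eqref{eq:ODE} with $P$ yields
\[
\frac{\cH(v_0)}{2\pi}=\int_0^1\big((P')^2+TP^2\big)r^3\dif r+(1+\nu)P(1)^2=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa>\kappa_c$ and take the solution from Proposition \ref{prop:profile}. By Lemma \ref{lem:airy} and Proposition \ref{prop:form}, $\cH=\cH_y\ge0$, so $(u_0,v_0)$ is a minimizer. Any other minimizer satisfies $\eps(u,v)=\eps_0$ and $v=\alpha v_0+b\cdot x+c$. By \eqref{eq:compat}, $(\alpha^2-1)\det D^2v_0=0$. Since $\int_B\det D^2v_0\dif x=\pi P(1)^2>0$, we get $\alpha=\pm1$. After a rigid motion and possibly a reflection, $v=v_0$ and $e(u-u_0)=0$. Thus $u-u_0=c'x^\perp+b'$.

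For $\kappa\le\kappa_c$ we take $P=0$ and $T=\frac\kappa8(r^2-1)$. Let $\hat P>0$ be a minimizer in \eqref{eq:kc}. Then $\hat y=1+r\hat P'/\hat P$ satisfies \eqref{eq:riccati} with $T$ replaced by $\frac{\kappa_c}8(r^2-1)$, which is negative on $(0,1)$. Hence $\hat P'\le0$, and by \eqref{eq:lower} the function $\hat y$ is admissible with $r_b=0$. Lemma \ref{lem:airy} gives
\[
\cH(v)=\frac\kappa{\kappa_c}\cH_{\hat y}(v)+\Big(1-\frac\kappa{\kappa_c}\Big)\int_B\cQ(D^2v)\dif x\ge0 .
\]
So the flat state is a minimizer. Any other minimizer satisfies $\eps(u,v)=\eps_0$ and $v=\alpha v_{\hat y}+b\cdot x+c$. Now \eqref{eq:compat} gives $\det D^2v=0$, so $\alpha=0$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MA}]
For any smooth positive radial $K$, the curvature ratio of $v_K$ is $y=K/\overline K$. By Lemma \ref{lem:factor} and the orthogonality of Fourier components, $v_K$ lies in the kernel of the bilinear form associated with $\cH_y$. Therefore every $v\in H^2(B)$ with $\det D^2v=K$ satisfies
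\begin{equation}\label{eq:MAexcess}
\int_B|D^2v|^2-|D^2v_K|^2\dif x=\cH_y(v)=\cH_y(v-v_K).
\end{equation}
Under either hypothesis $y$ is admissible, so $v_K$ is a minimizer. Every minimizer equals $\alpha v_K$ up to an affine function, and the constraint forces $\alpha=\pm1$.
\end{proof}

\section{Symmetry breaking}\label{sec:breaking}

We now prove Theorem \ref{thm:breaking}. For $K=\delta+r^{10}$,
\[
y=\frac{\delta+r^{10}}{\delta+r^{10}/6}\in[1,6],\qquad\text{and}\qquad y\to6\ \text{ on $(0,1]$ as }\delta\to0 .
\]
The operator $w\mapsto\cof D^2v_K:D^2w$ is uniformly elliptic with smooth coefficients. Let $w$ be the element of its kernel with boundary values $\cos2\theta$.

\begin{lemma}\label{lem:negative}
We have $\cH_y(w)\to-13\pi$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By uniqueness, $w=W(r)\cos2\theta$. The equation for $w$ reads $\dot q+y\zeta=0$, that is,
\[
\ddot z+(1+y)\dot z-3yz=0,\qquad z|_{t=0}=1 .
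\]
The indicial exponents of $W$ at $r=0$ are $\pm2$, so $\beta=\dot z/z\to1$ as $t\to-\infty$. The equation for $\beta$ can be written in the two forms
\[
\dot\beta=2(y-1)-(\beta-1)(2+y+\beta)=(y-6)+(2-\beta)(3+y+\beta).
\]
They show that $1\le\beta\le2$, and that
\[
2-\beta(t)\le\int_{-\infty}^te^{-5(t-t')}(6-y)\dif t'\to0\quad\text{as }\delta\to0 .
\]
Thus $0<z\le e^t$, and $z\to e^{2t}$. By Lemma \ref{lem:factor} and dominated convergence,
\begin{align*}
\cH_y(w)&=\pi\int_{-\infty}^0\big(4y^2(\beta-3)^2+8(1+y)\beta^2+12(1-y^2)\big)z^2\dif t\\
&\to\frac\pi4(144+224-420)=-13\pi .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:breaking}]
Fix $\delta$ so small that $\cH_y(w)<0$. By Schauder theory and the implicit function theorem, for small $\tau$ the problem
\[
\det D^2v_\tau=K\ \text{ in }B,\qquad v_\tau=v_K+\tau\cos2\theta\ \text{ on }\partial B
\]
has a solution $v_\tau=v_K+\tau w+O(\tau^2)$ in $C^{2,1/2}(\overline B)$. By \eqref{eq:MAexcess},
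\[
\int_B|D^2v_\tau|^2-|D^2v_K|^2\dif x=\tau^2\cH_y(w)+O(\tau^3)<0
\]
for small $\tau\ne0$. This proves the first claim.

Fix such a $\tau$. By \eqref{eq:compat} and Saint-Venant's theorem there is $u_\tau$ with $\eps(u_\tau,v_\tau)=0$. Since $v_\tau$ and $v_K$ have the same Hessian determinant,
\begin{equation}\label{eq:upper}
h^{-2}\inf E_h\le\int_B\cQ(D^2v_\tau)\dif x<\int_B\cQ(D^2v_K)\dif x .
\end{equation}
Suppose that $E_h$ has minimizers $(u_h,v_h)$ with $v_h$ radial along a sequence $h\to0$. Then $\eps(u_h,v_h)\to0$ in $L^2$. After subtracting constants, a subsequence of $v_h$ converges weakly in $H^2(B)$ to a radial function $v$. By \eqref{eq:det} and \eqref{eq:compat}, $\det D^2v=K$. Hence $(v')^2=r^2\overline K$, and $v'=\pm v_K'$ by continuity. Weak lower semicontinuity of the bending energy now contradicts \eqref{eq:upper}.
\end{proof}

\appendix
\section{Properties of the radial profile}

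We prove Proposition \ref{prop:profile} by continuation in $\kappa$.

\begin{lemma}\label{lem:existence}
For $\kappa>\kappa_c$, problem \eqref{eq:ODE}--\eqref{eq:BC} has exactly one solution with $P>0$. It depends continuously on $\kappa$ in $C^2[0,1]$, and $P\to0$ uniformly as $\kappa\searrow\kappa_c$.
\end{lemma}

\begin{proof}
For radial $P\in H^1(B^4)$, let $T\in H^1_0(B^4)$ solve $\Delta T=\kappa(1-P^2)$, and put
\[
\cF_\kappa(P)=\int_0^1\Big((P')^2+\frac{(T')^2}{2\kappa}\Big)r^3\dif r+(1+\nu)P(1)^2 .
\]
This functional is coercive, and $P\mapsto P^2$ is compact from $H^1$ into $L^{3/2}\subset H^{-1}$. So there is a minimizer $P\ge0$. By elliptic regularity it is smooth and solves \eqref{eq:ODE}--\eqref{eq:BC}. For $\kappa>\kappa_c$ the second variation at $0$ has a negative direction, so $P\not\equiv0$. The strong maximum principle and Hopf's lemma then give $P>0$ on $[0,1]$.

For any solution $(P,T)$ and any competitor $(\tilde P,\tilde T)$,
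\[
\cF_\kappa(\tilde P)-\cF_\kappa(P)=\int_0^1\frac{(\tilde T'-T')^2}{2\kappa}r^3\dif r+\bigg[\int_0^1\big((\tilde P')^2+T\tilde P^2\big)r^3\dif r+(1+\nu)\tilde P(1)^2\bigg].
\]
If $P>0$, the bracket equals $\int_0^1P^2((\tilde P/P)')^2r^3\dif r\ge0$. If $P=0$ and $\kappa=\kappa_c$, it is non-negative by \eqref{eq:kc}. In both cases $P$ is the only non-negative minimizer, because $\tilde T=T$ implies $\tilde P^2=P^2$.

Finally, $\min\cF_\kappa\le\cF_\kappa(1)=1+\nu$. By elliptic estimates, the minimizers are precompact in $C^2$ for $\kappa$ in bounded subsets of $[\kappa_c,\infty)$. Their limits are again minimizers, so the remaining claims follow from uniqueness.
\end{proof}

From now on $(P,T)$ is this solution. It is analytic on $(0,1]$, and $P$ is not constant. We put
\[
\xi=y-1=\frac{rP'}P,\qquad a=r^2T,\qquad s=r^2,
\]
and continue to denote derivatives in $t=\log r$ by dots. Then
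\begin{equation}\label{eq:xa}
\dot\xi=a-2\xi-\xi^2,\qquad\frac{\mathrm d^2a}{\mathrm ds^2}=\frac\kappa4(1-P^2).
\end{equation}
Since $\xi=0$ at $r=0$ and $\xi=-1-\nu<0$ at $r=1$, the function $\xi$ has a largest zero $r_b\in[0,1)$. Set
\[
M(\kappa)=\max_{0\le r\le r_b}|\xi| .
\]

\begin{lemma}\label{lem:signs}
The following hold.
\begin{itemize}
\item[(i)] At every $r\in(0,1]$ with $TT'\le0$ we have $P'(P-1)>0$.
\item[(ii)] $P(1)<1$, $T'(1)>0$, and $|y|<1$ on $(r_b,1]$.
\item[(iii)] $M$ is continuous on $(\kappa_c,\infty)$ and vanishes near $\kappa_c$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiation and \eqref{eq:ODE} show that, for $r>0$,
\begin{align*}
r^3\big(TT'+\kappa P'(P-P^{-1})\big)&=\int_0^r\big((T')^2+\kappa(1+P^{-2})(P')^2\big)\rho^3\dif\rho>0,\\
r^3\big(TP'-T'(P-1)\big)&=\int_0^r\big(T^2P+\kappa(P-1)^2(P+1)\big)\rho^3\dif\rho>0 .
\end{align*}
The first identity gives (i). At any zero of $T$ in $(r_b,1]$ we have $P'<0$, hence $P<1$ by (i) and $T'>0$ by the second identity. So $r=1$ is the only such zero, and $T<0$ on $(r_b,1)$. Together with \eqref{eq:lower} this proves (ii).

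By (i), $T\ne0$ at every zero of $\xi$ in $(0,1)$, so these zeros are simple by \eqref{eq:xa}. It follows that $r_b$ is continuous in $\kappa$ wherever $r_b>0$. Where $r_b=0$, continuity holds because $\xi$ is negative on compact subsets of $(0,1]$. Hence $M$ is continuous. For $\kappa$ near $\kappa_c$ we have $P<1$, so $T<0$ and $P'<0$ on $(0,1)$. Then $r_b=0$ and $M=0$.
\end{proof}

It remains to exclude $M=\frac12$. In the next two lemmas we start from an extremum of $\xi$ at a radius $r_*\in(0,r_b)$, and shift $t$ so that $r=r_*e^t$. We write
\[
m(t)=\log\frac{P}{P(r_*)}=\int_0^t\xi\dif t' .
\]
Two elementary facts will be used. First, if $g$ is convex in $s$, vanishes at $t=0$ and is positive for $t>0$, then
\begin{equation}\label{eq:convex}
\frac{\dot g}g\ge\frac2{1-e^{-2t}}=1+\coth t>\max\Big\{2,\ 1+\frac1t\Big\}.
\end{equation}
Second, the analytic function $d=\pm(\xi-\xi(r_*))\ge0$ vanishes at $t=0$ to finite order at least two. Hence $R=\dot d/d$ satisfies
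\begin{equation}\label{eq:start}
\lim_{t\searrow0}tR(t)\ge2 .
\end{equation}

\begin{lemma}\label{lem:minimum}
If $M\le\frac12$, then $\xi>-\frac12$ on $[0,r_b]$.
\end{lemma}

\begin{proof}
Suppose that $\xi(r_*)=-\frac12$. At this minimum \eqref{eq:xa} gives $a=-\frac34$ and $\dot a\ge0$. Thus $T<0<T'$, and $P(r_*)<1$ by Lemma \ref{lem:signs}(i). The functions $d=\xi+\frac12$ and $g=a+\frac34$ satisfy
\[
\dot d=g-d-d^2,\qquad 0\le d\le1\quad\text{on }[r_*,r_b].
\]
As long as $m\le0$, the function $g$ is strictly convex in $s$, so it is positive and \eqref{eq:convex} applies. From $R=g/d-1-d$ we get
\[
\dot R=(R+1+d)\Big(\frac{\dot g}g-R\Big)-Rd .
\]
At a point where $R=1/t$, the right-hand side is at least $(1-d)/t+1+d>0$. By \eqref{eq:start}, $R>1/t$ as long as $m\le0$ and $r\le r_b$. On this interval $\dot\xi>0$ and $d/t$ is strictly increasing.

Since $\dot\xi\le0$ at $r_b$, the function $m$ returns to $0$ at a first time $L>0$ before $r_b$ is reached. Then
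\[
\frac L2=\int_0^Ld\dif t<\frac L2\,d(L),
\]
which contradicts $d\le1$.
\end{proof}

\begin{lemma}\label{lem:maximum}
If $M\le\frac12$, then $\xi<\frac12$ on $[0,r_b]$.
\end{lemma}

\begin{proof}
Suppose that $\xi(r_*)=\frac12$. At this maximum $a=\frac54$ and $\dot a\le0$. Thus $T'<0<T$, and $P(r_*)>1$ by Lemma \ref{lem:signs}(i). The functions $d=\frac12-\xi\ge0$ and $g=\frac54-a$ satisfy
\begin{equation}\label{eq:d}
\dot d=g-3d+d^2,\qquad g(0)=0,\qquad\dot g(0)\ge0 .
\end{equation}
Let $t_e$ be the time corresponding to $r=1$. Since $P<1$ at $r=1$, the function $m$ has a first positive zero $L<t_e$. On $(0,L]$ the function $g$ is strictly convex in $s$, so $g>0$ and $\dot g>0$. Since $\dot g(t_e)<0$ by Lemma \ref{lem:signs}(ii), $\dot g$ has a first zero $t_1\in(L,t_e)$.

\emph{Step 1: we have}
\begin{equation}\label{eq:R}
R\ge\max\Big\{2,\frac{19}{10\,t}\Big\}\quad\text{on }(0,L].
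\end{equation}
Indeed, $g/d=R+3-d>0$, and
\[
\dot R=(R+3-d)\Big(\frac{\dot g}g-R\Big)+Rd .
\]
If $R=2$, then $\dot R>0$ by \eqref{eq:convex}. If $R=\mu/t$ with $\mu=\frac{19}{10}$ and $t\le1$, then \eqref{eq:convex} gives
\begin{align*}
t^2\frac{\mathrm d}{\mathrm dt}\Big(R-\frac\mu t\Big)&\ge\mu(2-\mu)+(3-2\mu)t+3t^2+(2\mu-1-t)\,t\,d\\
&\ge\frac{19}{100}-\frac45t+3t^2>0 .
\end{align*}
By \eqref{eq:start}, neither barrier can be crossed. For $t\ge1$ the first barrier dominates, and \eqref{eq:R} follows.

\emph{Step 2: there is $t_f\in(0,t_1]$ with $d(t_f)=2$ and $\dot d(t_f)\ge\frac{11}4$.}
If $d(L)\ge2$, this follows from \eqref{eq:R}. Assume therefore that $d(L)<2$. We have $\int_0^Ld\dif t=L/2$, and by \eqref{eq:R} the function $d/t^\mu$ is non-decreasing and $d\le\dot d/2$ on $(0,L]$. Hence
\begin{equation}\label{eq:L}
d(L)\ge\frac{29}{20},\qquad L\le d(L)<2,\qquad m(Lx)\ge\frac L2\big(x-x^{29/10}\big)\ \text{ for }0\le x\le1 .
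\end{equation}
Put $\ell=\min\{L,1\}$. On $[L,t_1]$ the function $g$ increases. As $d$ increases from $d(L)\ge\frac{29}{20}$, the quantity $3d-d^2$ increases by at most $\frac1{400}$. So \eqref{eq:d} and \eqref{eq:R} yield
\[
\dot d\ge\frac{29}{20}\max\Big\{2,\frac{19}{10L}\Big\}-\frac1{400}\ge\frac{11}{4\ell}\quad\text{on }[L,t_1].
\]
It suffices to show that $d(t_1)\ge2$. Suppose not. Then $t_1-L\le\ell/5$ and $\xi>-\frac32$ on $[L,t_1]$, so that
\[
\int_L^{t_1}m\,e^{2(t-L)}\dif t\ge-\frac34\Big(\frac\ell5\Big)^2e^{2/5}>-0.045\,\ell^2 .
\]
The density $x-x^{29/10}$ on $[0,1]$ has mass $\frac{19}{78}$ and barycenter $\frac{26}{49}$. By \eqref{eq:L} and Jensen's inequality,
\[
\int_0^Lm\,e^{2(t-L)}\dif t\ge\frac{19}{156}L^2e^{-46L/49}\ge\frac{19}{156}e^{-46/49}\ell^2>0.047\,\ell^2 .
\]
Here we used that $L^2e^{-46L/49}$ is increasing on $[1,2]$. Thus $\int_0^{t_1}me^{2t}\dif t>0$.

On the other hand, $\dot g(t_1)=0\le\dot g(0)$, so \eqref{eq:xa} gives $\int_0^{t_1}(P^2-1)e^{2t}\dif t\le0$. This is a contradiction, because
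\[
P^2-1\ge P(r_*)^2(e^{2m}-1)\ge2P(r_*)^2m .
\]

\emph{Step 3: the boundary condition cannot be met.}
At $t_f$ we have $y=-\frac12$, $\dot a\le0$ and $a=-\dot d-\frac34\le-\frac72$. Since $M\le\frac12$, the time $t_f$ lies beyond $r_b$, so $P$ decreases on $[t_f,t_e]$. By \eqref{eq:xa}, the function $-a$ is convex and increasing in $s$ as long as $P>1$, and concave afterwards. It vanishes at $s=1$. With $s_f=s(t_f)$ it follows that
\[
-a\ge\frac72\,\frac{1-s}{1-s_f}\ge\frac72\,\frac{t_e-t}{t_e-t_f}\quad\text{on }[t_f,t_e],
\]
where the second inequality uses the convexity of $s$ in $t$. Integrating $\dot y\le1+a$, we obtain
\[
-\nu=y(t_e)\le-\frac12-\frac34(t_e-t_f)<-\frac12 .
\]
This contradicts $\nu\le\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
Existence and uniqueness are contained in Lemma \ref{lem:existence}. By Lemmas \ref{lem:minimum} and \ref{lem:maximum}, $M$ never takes the value $\frac12$. Lemma \ref{lem:signs}(iii) then gives $M<\frac12$ for all $\kappa>\kappa_c$. Together with Lemma \ref{lem:signs}(ii), this proves \eqref{eq:band}.
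\end{proof}

\end{document}
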